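\documentclass[a4paper]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newcommand{\m}{\boldsymbol{m}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\scp}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\dd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[LLG vortex dynamics by concentration-cancellation]{Landau-Lifshitz-Gilbert vortex dynamics with excess energy: a proof by concentration-cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the motion law of Kurzke, Melcher, Moser, and Spirn for magnetic vortices with bounded excess energy. The main point is that away from the vortices the stress energy tensor converges without a defect measure, even if the energy concentrates. This follows by truncation and slicing, which replace compensated compactness, small energy estimates, and the analysis of the defect measure. The limit of the vorticity is stated in a corrected form that includes stationary bubbles away from the vortices.
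\end{abstract}

\maketitle

\section{Introduction}

The state of a thin ferromagnetic film is described by a map $\m = (m,m_3)$ from a planar domain $\Omega$ to the sphere $\Stwo \subset \C \times \R$. The component $m_3$ is energetically expensive, so $\m$ stays near the equator except at a few points. At a \emph{vortex} it covers a hemisphere, and at a \emph{bubble} it covers the whole sphere. Thiele \cite{Thiele} and Huber \cite{Huber} predicted that under the Landau-Lifshitz-Gilbert (LLG) equation, vortices move by a balance of an interaction force, a gyroscopic force, and friction.

Kurzke-Melcher-Moser-Spirn \cite{KMMS11} proved this for well-prepared initial data, building on Colliander-Jerrard \cite{CJ} and Lin-Xin \cite{LX}. In \cite{KMMS} they allowed any bounded amount of excess energy. That proof, the only one known to us, rescales time and obtains strong convergence in regions of small energy from Hardy-BMO duality and estimates for approximate harmonic maps. What remains is a time-dependent defect measure in the stress energy tensor, and a further argument shows that it exerts no force on the vortices.

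Here we do not prove strong convergence on any fixed open set. We show directly that the stress energy tensor has no defect.

\subsection{Mathematical setting and results}

Let $\Omega \subset \R^2 \cong \C$ be smooth, bounded, and simply connected (the last property is implicit in the definition of the canonical harmonic map in \cite{KMMS}). The energy and its negative $L^2$ gradient are
\begin{gather*}
E_\e(\m) = \int_\Omega e_\e(\m) \, dx, \qquad e_\e(\m) = \frac12 |\nabla \m|^2 + \frac{m_3^2}{2\e^2}, \\
\f_\e(\m) = \Delta \m + |\nabla \m|^2 \m - \frac{1}{\e^2} (m_3 \mathbf{e}_3 - m_3^2 \m).
\end{gather*}
We write $L = \log \frac1\e$ and study the equation
\begin{equation} \label{LLG}
\p_t \m = \m \times \left( \alpha_\e \p_t \m - \f_\e(\m) \right),
\end{equation}
where $\alpha_\e > 0$ and $\alpha_\e L \to \alpha_0 \in (0,\infty)$. On $\p\Omega$ we impose either the Dirichlet condition $\m = (g,0)$, for a smooth $g : \p\Omega \to \mathbb{S}^1$, or the Neumann condition $\p_\nu \m = 0$. Vortices and bubbles are detected by the \emph{planar Jacobian} and the \emph{vorticity},
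\[
J(m) = \det \nabla m, \qquad \omega(\m) = \scp{\m}{\p_1 \m \times \p_2 \m}.
\]

Fix distinct points $a_1^0,\ldots,a_N^0 \in \Omega$ and signs $d_n = \pm 1$. We consider initial data $\m_\e^0 \in C^\infty(\overline\Omega;\Stwo)$, equal to $(g,0)$ on $\p\Omega$ in the Dirichlet case, such that
\[
E_\e(\m_\e^0) \le \pi N L + C_0 \quad \text{and} \quad J(m_\e^0) \to \pi \sum_{n=1}^N d_n \delta_{a_n^0} \text{ in distributions}.
\]
Let $W(a,d)$ be the renormalized energy for the chosen boundary condition; see Section \ref{sec:W}.

\begin{theorem} \label{main}
For either boundary condition and each $\e \in (0,\frac12]$, equation \eqref{LLG} has a weak solution $\m_\e$ with $\m_\e(0) = \m_\e^0$ that is smooth for $t>0$ except at finitely many points. There are a time $T > 0$, a sequence $\e \to 0$, a finite set $\Sigma$, and a Lipschitz curve $a : [0,T] \to \Omega^N$ with $a(0) = a^0$, such that for all $t \in [0,T] \setminus \Sigma$,
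\begin{gather}
\frac{e_\e(\m_\e(t))}{L} \to \pi \sum_{n=1}^N \delta_{a_n(t)}, \qquad J(m_\e(t)) \to \pi \sum_{n=1}^N d_n \delta_{a_n(t)}, \label{limits} \\
\omega(\m_\e(t)) \to 4\pi \sum_{n=1}^N q_n(t) \delta_{a_n(t)} + \lambda(t) \label{limit_omega}
\end{gather}
in distributions. Here $q_n(t) \in \frac12 + \Z$, and $\lambda(t)$ is a finite sum of Dirac masses with weights in $4\pi\Z$, none of them at a vortex. Both $q$ and $\lambda$ are piecewise constant with finitely many jumps, and
\begin{equation} \label{ODE}
4\pi q_n i \dot a_n + \pi \alpha_0 \dot a_n + \dd{W}{a_n}(a,d) = 0, \qquad n = 1,\ldots,N,
\end{equation}
at all but finitely many times. Finally, $\lambda$ is constant on every interval in $[0,T] \setminus \Sigma$ on which $q$ is constant.
\end{theorem}

This is \cite[Theorem 1.1]{KMMS}, except that we need no hypotheses on the initial energy density and vorticity, and that \eqref{limit_omega} differs in two ways from the formula printed there. First, that formula has an additional term $2\pi \sum d_n \delta_{a_n}$. Since $q_n \in \frac12 + \Z$, this counts the hemispheres twice, and it is incompatible with Lemma \ref{static} below. Second, that formula omits $\lambda$. The term does appear in the introduction of \cite{KMMS} and in its Section 6, where it is shown to be stationary but not to vanish. We do not prove that it vanishes either, and Section \ref{sec:comments} explains why we expect this to fail in general. If $\lambda(0) = 0$, as assumed in \cite{KMMS}, then the theorem gives $\lambda = 0$ until the first time in $\Sigma$ or the first change of $q$.

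The difficulty in the proof is that dissipation bounds $\f_\e(\m_\e)$ in $L^2$ only by a power of $L$. We use the fact that powers of $\e$ beat powers of $L$. Two truncation estimates show that, away from the vortices, the stress energy tensor converges in $L^1$ outside a set whose projections to the axes have length $O(\e^{1/2}L^4)$. By the divergence theorem, its flux through a line is $O(L)$. So the strips that contain the exceptional set contribute nothing.

This is the concentration-cancellation mechanism of DiPerna-Majda \cite{DM}, which Kortum \cite{Kortum} and Du-Wang \cite{DW} have applied to the stress tensor of liquid crystals. Testing with truncations is a device familiar from Boccardo-Murat \cite{BM}. From \cite{KMMS} we keep the idea of controlling the gradient part of the supercurrent by the evolution equation for $m_3$. Vortices are tracked through the energy density as in \cite{JS98}, and the choice of test functions in Section \ref{sec:law} goes back to \cite{CJ,LX,KMMS11}. Besides classical properties of $W$, we quote the existence theory for fixed $\e$ and three static Ginzburg-Landau estimates. The product estimate of Sandier-Serfaty \cite{SS}, used in \cite{KMMS}, is not needed.

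\section{Mathematical tools}

\subsection{Notation}

The scalar products in the targets $\R^3$ and $\C$ are $\scp{\cdot}{\cdot}$ and $(\cdot,\cdot)$, and a dot is used in the domain. We set $\nabla^\perp = i\nabla = (-\p_2,\p_1)$ and write $\|\cdot\|_p$ for $L^p$ norms. For a finite measure $\mu$ on an open set $U$, let
\[
\|\mu\|_{\flat,U} = \sup \left\{ \int \zeta \, d\mu \, : \, |\nabla \zeta| \le 1, \ \zeta = 0 \text{ on } \p U \right\}, \qquad \|\mu\|_\flat = \|\mu\|_{\flat,\Omega}.
\]
We abbreviate $J_a = \pi \sum d_n \delta_{a_n}$. Fix $r > 0$ such that the disks $B_{3r}(a_n^0)$ are disjoint and contained in $\Omega$, and fix $\chi_n \in C_0^\infty(B_{3r}(a_n^0))$ with $\chi_n = 1$ on $B_{2r}(a_n^0)$. Constants $C$ are independent of $\e$, which is always small. Subsequences are not relabeled, and the index $\e$ is often dropped.

\subsection{Energy density, vorticity, and the planar Jacobian}

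The supercurrent $j(u) = (iu,\nabla u)$ satisfies $\curl j(u) = 2J(u)$ and
\begin{equation} \label{difference}
j(u) - j(v) = (i(u-v), \nabla(u+v)) + \nabla (iv, u-v).
\end{equation}
Away from the poles we can write $m = \sqrt{1-m_3^2}\, e^{i\varphi}$ locally. Then $j(m) = (1-m_3^2)\nabla\varphi$ and $\omega(\m) \, dx = -dm_3 \wedge d\varphi$. Hence
\begin{equation} \label{polar}
\nabla \m \otimes \nabla \m = \frac{j(m) \otimes j(m) + \nabla m_3 \otimes \nabla m_3}{1-m_3^2},
\end{equation}
and for every smooth $F$ with $F(\pm1) = 0$,
\begin{equation} \label{forms}
\curl \left( \frac{F(m_3)}{1-m_3^2} \, j(m) \right) = -F'(m_3) \, \omega(\m).
\end{equation}
The last formula is the pull-back of an identity between smooth forms on $\Stwo$, so it holds at the poles too. In particular, $J(m) = m_3 \omega(\m)$.

Let $e_\gl(u) = \frac12|\nabla u|^2 + \frac{1}{4\e^2}(1-|u|^2)^2$, and note that $e_\gl(m) \le e_\e(\m)$. We use the following facts about sequences $u_\e \in H^1(U;\C)$ on a smooth bounded domain $U \subset \R^2$.
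\begin{itemize}
\item[(G1)] If $\int_U e_\gl(u_\e) \le \pi N L + O(1)$, then along a subsequence, $J(u_\e)$ converges in $\|\cdot\|_{\flat,U}$ to a measure $\pi \sum k_l \delta_{x_l}$ with $k_l \in \Z$ and $\sum |k_l| \le N$.
\item[(G2)] If $U = B_s(x)$ and $J(u_\e) \to \pm\pi\delta_x$ in $\|\cdot\|_{\flat,U}$, then for small $\e$ we have $\int_U e_\gl(u_\e) \ge \pi \log \frac{s}{\e} - C_1$, where $C_1$ is an absolute constant.
\item[(G3)] If $\int_U e_\gl(u_\e) = O(1)$, then $\|J(u_\e)\|_{\flat,U} = O(\e)$.
\end{itemize}
Here (G1) is \cite[Theorem 3.1]{JS02}, (G2) is the lower bound of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}, and (G3) is a case of \cite[Theorem 1.1]{JSp}. For these forms of (G2) and (G3), see also \cite[Sections 3 and 4]{JSm}.

We now transfer this information to $\Stwo$-valued maps. Part (3) of the next lemma plays the role of \cite[Lemma 3]{KMMS11}.

\begin{lemma} \label{static}
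Let $\m_\e \in H^1(\Omega;\Stwo)$ be a sequence with $E_\e(\m_\e) \le \pi N L + C_0$ and $\|J(m_\e) - J_{a^0}\|_\flat \le \pi r$. Then there are points $a_n$ with $|a_n - a_n^0| \le r$ such that the following holds along a subsequence, with $C = C(N,r,C_0)$.
\begin{enumerate}
\item We have $\|J(m_\e) - J_a\|_\flat \to 0$. If $m_\e = g$ on $\p\Omega$, then $\int \zeta J(m_\e) \to \int \zeta \, dJ_a$ for all $\zeta \in C^\infty(\overline\Omega)$.
\item We have $E_\e(\m_\e) \ge \pi N L - C$ and $e_\e(\m_\e)/L \to \pi \sum \delta_{a_n}$. The energy is bounded outside any neighborhood of $\{a_1,\ldots,a_N\}$.
\item If the maps are smooth, then $\omega(\m_\e)$ converges in distributions to a measure $4\pi \sum q_n \delta_{a_n} + \lambda$ of total variation at most $C$. Here $q_n \in \frac12 + \Z$, and $\lambda$ is a finite sum of Dirac masses with weights in $4\pi\Z$ at other points.
\end{enumerate}
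\end{lemma}

\begin{proof}
(1) Let $\pi \sum k_l \delta_{x_l}$ be the limit given by (G1). The test function $d_n (2r - |x - a_n^0|)_+$ shows that $\sum_l d_n k_l (2r - |x_l - a_n^0|)_+ \ge r$ for each $n$. As $\sum |k_l| \le N$, the limit must be $J_a$ with $|a_n - a_n^0| \le r$.

In the Dirichlet case, extend $m_\e$ to a collar around $\Omega$ by a fixed $\mathbb{S}^1$-valued map, whose Jacobian is zero. Apply (G1) in the larger domain. The limit has mass at most $\pi N$ and restricts to $J_a$ in $\Omega$, so it is $J_a$.

(2) Put $u = \kappa m$ with $\kappa = 1 - m_3^2/8$. Since $(m,\nabla m) = -m_3 \nabla m_3$,
\[
|\nabla u|^2 = \kappa^2 |\nabla m|^2 + \left( \frac{\kappa}{2} + \frac{|m|^2}{16} \right) m_3^2 |\nabla m_3|^2 \le \kappa |\nabla \m|^2.
\]
Also $0 \le 1 - |u|^2 \le \frac54 m_3^2$, and therefore $e_\gl(u) \le e_\e(\m) - \frac{1}{16} m_3^2 |\nabla \m|^2$. Because $j(u) = \kappa^2 j(m)$ and
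\begin{equation} \label{small}
\int_\Omega |m_3| |\nabla \m| \, dx \le \e E_\e(\m) \to 0,
\end{equation}
we have $\|J(u) - J_a\|_\flat \to 0$. For each fixed $s \le r$, (G2) now gives
\[
\int_{B_s(a_n)} \left( e_\e(\m) - \frac{1}{16} m_3^2 |\nabla \m|^2 \right) dx \ge \pi \log \frac{s}{\e} - C_1.
\]
Comparison with the upper bound for $E_\e$ proves (2). With $s = r$ it also gives $\int_\Omega m_3^2 |\nabla \m|^2 \le C$.

(3) Choose $\beta \in C_0^\infty(\frac12,1)$ with $\int \beta = 2$. By the last bound, $\sigma_\e = \beta(m_3)\omega(\m)$ satisfies $\|\sigma_\e\|_1 \le C$, so we may assume that it converges weakly* to a measure $\sigma$. The function $F(z) = z + z^2 - \int_0^z \beta$ vanishes at $0$ and $\pm1$. Hence \eqref{forms} and \eqref{small} show that $\sigma_\e - \omega(\m) - 2J(m) \to 0$ in distributions. That is, $\omega(\m) \to \sigma - 2J_a$.

Now $\sigma_\e$ is the pull-back of a $2$-form of integral $4\pi$ supported in the cap $\{m_3 > \frac12\}$. By the degree formula, its integral over a disk lies in $4\pi\Z$ whenever $|m_3| < \frac12$ on the boundary circle. By \eqref{small}, $m_3^2 \to 0$ in $W^{1,1}(\Omega)$. So for each center $x$, a subsequence tends to $0$ uniformly on almost every circle about $x$. Thus $\sigma(B_s(x)) \in 4\pi\Z$ for every $x$ and almost every small $s$.

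Letting $s \to 0$, we see that $\sigma(\{x\}) \in 4\pi\Z$, so there are finitely many atoms. We also see that $\sigma(B_s(x)) = \sigma(\{x\})$ for almost all small $s$. By Besicovitch's differentiation theorem, $\sigma$ has no diffuse part.
\end{proof}

\subsection{Renormalized energy} \label{sec:W}

The canonical harmonic map is
\[
m_* = e^{i\theta} \prod_{n=1}^N \left( \frac{x-a_n}{|x-a_n|} \right)^{d_n},
\]
where $\theta$ is harmonic and chosen so that $m_* = g$, respectively $j(m_*) \cdot \nu = 0$, on $\p\Omega$. (In the Dirichlet case, $\sum d_n = \deg g$ by Lemma \ref{static}(1) with $\zeta = 1$.) Its current $j_* = j(m_*)$ satisfies $\div j_* = 0$ and $\curl j_* = 2J_a$. We set
\begin{gather*}
W(a,d) = \lim_{s \to 0} \left( \frac12 \int_{\Omega \setminus \bigcup B_s(a_n)} |j_*|^2 \, dx - \pi N \log \frac1s \right), \\
S_* = j_* \otimes j_* - \frac12 |j_*|^2 I.
\end{gather*}

We need two classical properties; see \cite{BBH}. First, $W$ is real analytic in $a$. Indeed, it is a linear combination of terms $\log|a_l - a_n|$, $H(a_l,a_n)$, and $H_0(a_n)$, where $H$ is the regular part of a Green or Neumann function and $H_0$ is harmonic. Second, if $X \in C_0^\infty(\Omega;\R^2)$ is constant near each $a_n$, then
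\begin{equation} \label{force}
\int_\Omega \nabla X : S_* \, dx = - \sum_{n=1}^N X(a_n) \cdot \dd{W}{a_n}(a,d).
\end{equation}

\section{The Landau-Lifshitz-Gilbert equation}

For fixed $\e$ we use the solution given by the construction of Struwe \cite{Struwe} and Chang \cite{Chang}, which Guo-Hong \cite{GH} adapted to the LLG equation; see also \cite{Harpes}. These papers have no anisotropy, but for fixed $\e$ it is a smooth term of order zero. As in \cite{KMMS}, we take this theory as known, in the following form.

There is a weak solution $\m = \m_\e \in L^\infty((0,\infty);H^1) \cap C([0,\infty);L^2)$ of \eqref{LLG} with the given initial and boundary conditions. It is smooth in $(0,\infty) \times \overline\Omega$ except at finitely many points. If $\Sigma_\e$ is the set of singular times, then for $0 \le s \le t$,
\begin{equation} \label{dissipation}
E_\e(\m(t)) + 2\pi \, \#(\Sigma_\e \cap (s,t]) + \alpha_\e \int_s^t \|\p_t \m\|_2^2 \le E_\e(\m(s)).
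\end{equation}
The constant $2\pi$ is the least energy of a harmonic half-sphere. This gives the first assertion of Theorem \ref{main}. Note that $t \mapsto \m(t)$ is weakly continuous in $H^1$, and by \eqref{dissipation} strongly continuous from the right.

Equation \eqref{LLG} is equivalent to $\f_\e(\m) = \alpha_\e \p_t \m + \m \times \p_t \m$. Define the momentum and the \emph{stress energy tensor} by
\[
P = \scp{\p_t \m}{\nabla \m}, \qquad S = \nabla \m \otimes \nabla \m - e_\e(\m) I.
\]
Every smooth $\Stwo$-valued map satisfies
\begin{equation} \label{divS}
\div S = \scp{\f_\e(\m)}{\nabla \m},
\end{equation}
as well as $\div j(m) = (\m \times \f_\e)_3$, $\p_t e_\e = \div P - \scp{\f_\e}{\p_t \m}$, and $\p_t \omega = \curl \scp{\m \times \p_t \m}{\nabla \m}$. Away from the singular times we therefore have
\begin{align}
\p_t m_3 & = \alpha_\e (im, \p_t m) - \div j(m), \label{mass} \\
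\p_t e_\e(\m) & = \div P - \alpha_\e |\p_t \m|^2, \label{energy} \\
\p_t \omega(\m) & = \curl (\div S - \alpha_\e P). \label{vorticity}
\end{align}

Both boundary conditions give $P \cdot \nu = 0$. So for smooth $\eta \ge 0$, the quantity $\int \eta e_\e(\m(t)) + \int_0^t \int \nabla\eta \cdot P$ is nonincreasing. This follows from \eqref{energy} between singular times, and from lower semicontinuity and right continuity at them. Taking $\eta = \|\zeta\|_\infty \pm \zeta$, we obtain for all $\zeta \in C_0^\infty(\Omega)$
\begin{multline} \label{local}
\left| \int_\Omega \zeta \left( e_\e(\m(t)) - e_\e(\m(0)) \right) + \int_0^t \int_\Omega \nabla\zeta \cdot P \right| \\
\le \|\zeta\|_\infty \left( E_\e(\m(0)) - E_\e(\m(t)) \right).
\end{multline}

\section{Continuous vortex motion}

We measure the position and the velocity of the $n$-th vortex by
\[
a_n^\e(t) = \frac{1}{\pi L} \int_\Omega \chi_n x \, e_\e(\m_\e(t)) \, dx, \qquad v_n^\e(t) = -\frac{1}{\pi L} \int_\Omega (P \cdot \nabla)(\chi_n x) \, dx.
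\]

\begin{theorem} \label{paths}
There are $T > 0$, a sequence $\e \to 0$, a finite set $\Sigma$, and a curve $a \in H^1((0,2T);\Omega^N)$ with $a(0) = a^0$ and $|a_n(t) - a_n^0| \le r$, with the following properties.
\begin{enumerate}
\item We have $\int_0^{2T} \|\p_t \m_\e\|_2^2 \, dt \le CL$, and $v^\e \rightharpoonup \dot a$ weakly in $L^2(0,2T)$.
\item If $t_\e \to t$ in $[0,2T]$, then the maps $\m_\e(t_\e)$ satisfy the hypotheses of Lemma \ref{static}, and $\|J(m_\e(t_\e)) - J_{a(t)}\|_\flat \to 0$.
\item Each compact subset of $[0,2T] \setminus \Sigma$ is disjoint from $\Sigma_\e$ for small $\e$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (G1), $\|J(m_\e^0) - J_{a^0}\|_\flat \to 0$. By \eqref{difference}, $t \mapsto J(m_\e(t))$ is continuous in this norm. Let $\tau_\e \le 1$ be maximal such that $\|J(m_\e(t)) - J_{a^0}\|_\flat \le \pi r$ on $[0,\tau_\e]$. Lemma \ref{static} applies to $\m_\e(t_\e)$ for any sequence $\e \to 0$ and any times $t_\e \le \tau_\e$. Hence $a^\e(0) \to a^0$, and
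\[
\sup_{t \le \tau_\e} \|J(m_\e(t)) - J_{a^\e(t)}\|_\flat \to 0, \qquad E_\e(\m_\e(0)) - E_\e(\m_\e(\tau_\e)) \le C.
\]
By \eqref{dissipation}, there are at most $C$ singular times in $[0,\tau_\e]$, and $\int_0^{\tau_\e} \|\p_t \m_\e\|_2^2 \le CL$. Since $|v^\e| \le CL^{-1/2} \|\p_t \m_\e\|_2$, the velocities are bounded in $L^2(0,\tau_\e)$. By \eqref{local},
\[
a^\e(t) = a^0 + \int_0^t v^\e + o(1) \quad \text{uniformly in } [0,\tau_\e].
\]
If $\tau_\e < 1$, it follows that $\pi r = \|J(m_\e(\tau_\e)) - J_{a^0}\|_\flat \le C\sqrt{\tau_\e} + o(1)$. So $\tau_\e \ge 2T$ for some $T > 0$ and all small $\e$.

Choose a sequence along which $v^\e$ converges weakly and the singular times in $[0,2T]$ converge. Let $a$ be the uniform limit of $a^\e$, and let $\Sigma$ be the set of limits of singular times.
\end{proof}

Part (2) and Lemma \ref{static} prove \eqref{limits}. They also show that if a compact set is not visited by the vortices during $[s,t]$, then the energy in it is bounded uniformly on $[s,t]$.

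\section{Convergence of the stress energy tensor}

We begin with the gradient part of the supercurrent. At a nonsingular time, let $\phi_\e(t)$ solve $\Delta \phi_\e = \div j(m_\e(t))$ in $\Omega$. In the Dirichlet case we require $\phi_\e = 0$ on $\p\Omega$. In the Neumann case we require $\p_\nu \phi_\e = 0$ and $\int \phi_\e = 0$.

\begin{lemma} \label{gradient}
We have $\int_0^T \|\nabla \phi_\e(t)\|_2^2 \, dt \to 0$.
\end{lemma}

\begin{proof}
Let $h = \sqrt\e$. For nonsingular times $t \le T$ and $s \in (t,t+h)$, write $\phi = \phi_\e(t)$, $u = m(t)$, and $v = m(s)$. Then
\[
\|\nabla \phi\|_2^2 = \int_\Omega j(u) \cdot \nabla\phi = \int_\Omega (j(u) - j(v)) \cdot \nabla\phi - \int_\Omega \phi \div j(v).
\]
We have $\|u-v\|_4^4 \le 4\|u-v\|_2^2 \le ChL$ by Theorem \ref{paths}, and $\|\phi\|_{H^2} \le C\|\p_t \m(t)\|_2$ by \eqref{mass}. Insert \eqref{difference} in the first integral on the right and integrate its gradient term by parts. There is no boundary term, because $u = v$ or $\p_\nu\phi = 0$ on $\p\Omega$. So this integral is at most
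\[
\|u-v\|_4 \|\nabla(u+v)\|_2 \|\nabla\phi\|_4 + \|u-v\|_2 \|\Delta\phi\|_2 \le C h^{1/4} L \|\p_t \m(t)\|_2.
\]
Now average over $s$. By \eqref{mass} and the bound $\|m_3\|_2^2 \le C\e^2 L$,
\[
\left\| \frac1h \int_t^{t+h} \div j(m(s)) \, ds \right\|_2^2 \le \frac{C\e^2 L}{h^2} + \frac{2\alpha_\e^2}{h} \int_t^{t+h} \|\p_t \m\|_2^2 \, ds.
\]
Using the inequalities of Poincar\'e and Young, and then integrating in $t$, we find
\[
\int_0^T \|\nabla\phi_\e\|_2^2 \, dt \le C \left( \e^{1/8} L^{3/2} + \e L + \alpha_\e^2 L \right) \to 0. \qedhere
\]
\end{proof}

We also have $\int_0^T \|\f_\e(\m_\e)\|_2^2 \, dt \le CL$. Thus along a subsequence, for almost every $t \in (0,T) \setminus \Sigma$,
\begin{equation} \label{good}
\|\nabla\phi_\e(t)\|_2 \to 0 \quad \text{and} \quad L^{-1} \|\f_\e(\m_\e(t))\|_2 \to 0.
\end{equation}
The rest of this section takes place at one such time.

\begin{lemma} \label{stress}
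If \eqref{good} holds at $t$, then $S \to S_*$ in the sense of distributions in $\Omega \setminus \{a_1(t),\ldots,a_N(t)\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the weak limit of $j = j(m_\e)$.} Write a given $Y \in C_0^\infty(\Omega;\R^2)$ as $\nabla\xi + \nabla^\perp\zeta$ with $\xi,\zeta \in C^\infty(\overline\Omega)$, where on $\p\Omega$ we require $\xi = 0$ in the Dirichlet case and $\zeta = 0$ in the Neumann case. The tangential, respectively normal, part of $j - j_*$ vanishes on $\p\Omega$. Therefore
\[
\int_\Omega (j - j_*) \cdot Y = \int_\Omega \nabla\phi_\e \cdot \nabla\xi - 2\int_\Omega \zeta J(m_\e) + 2\int_\Omega \zeta \, dJ_{a(t)} \to 0
\]
by \eqref{good} and Lemma \ref{static}(1).

\emph{Step 2: local decomposition.} It suffices to test $S$ with $\chi \in C_0^\infty(B)$, where $B$ is a disk whose closure lies in $\Omega$ and contains no vortex. The energy in $B$ is bounded. Let $K = \supp\chi$, and solve
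\[
\Delta\psi = \curl j = 2J(m) \text{ in } B, \qquad \psi = 0 \text{ on } \p B.
\]
Then $\|\nabla\psi\|_2 \le \|j\|_{L^2(B)} \le C$. The inverse Dirichlet Laplacian maps $L^\infty$ to $W^{1,\infty}$, so duality and (G3) give $\|\psi\|_1 \le C\|J(m)\|_{\flat,B} \le C\e$. By Nash's inequality,
\[
\|\psi\|_2^2 \le C\|\psi\|_1 \|\nabla\psi\|_2 \le C\e.
\]
The field $j - \nabla\phi_\e - \nabla^\perp\psi$ is free of divergence and curl in $B$, hence harmonic. It is bounded in $L^2(B)$ and tends to $j_*$ in distributions. So it tends to $j_*$ uniformly on $K$.

\emph{Step 3: truncation.} Let $\delta = L^{-2}$ and
\[
G = \{ x \in K \, : \, |\psi(x)| < \delta, \ |m_3(x)| < \delta \}.
\]
Put $\Theta(z) = \max\{-\delta,\min\{z,\delta\}\}$. Test the equation for $\psi$ with $\Theta(\psi)$ in $B$, and test
\[
-\Delta m_3 + \frac{1}{\e^2} m_3 (1-m_3^2) = |\nabla \m|^2 m_3 - (\f_\e(\m))_3
\]
with $\Theta(m_3)$ in $\Omega$. No boundary terms arise, and we obtain
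\begin{gather*}
\int_G |\nabla\psi|^2 \le 2\delta \int_B |J(m)| \le C\delta, \\
\int_G \left( |\nabla m_3|^2 + (1-\delta^2) \frac{m_3^2}{\e^2} \right) \le \delta \int_\Omega \left( |\nabla \m|^2 + |\f_\e(\m)| \right) \le C\delta L.
\end{gather*}
Both bounds tend to $0$. With Step 2 and \eqref{good}, the first gives $\|j - j_*\|_{L^2(G)} \to 0$. The second and \eqref{polar} then give
\begin{equation} \label{onG}
\|S - S_*\|_{L^1(G)} \to 0.
\end{equation}

\emph{Step 4: cancellation.} Let $Z$ be the projection of $K \setminus G$ to the $x_1$-axis. Fix $\eta \in C_0^\infty(B)$ with $\eta = 1$ on $K$. On every vertical line over $Z$, the function $\eta(m_3^2 + \psi^2)$ takes both values $0$ and $\delta^2$. Hence
\[
\delta^2 |Z| \le \int_B \left| \nabla \left( \eta (m_3^2 + \psi^2) \right) \right| \le C \left( \|m_3\|_{L^2(B)} + \|\psi\|_2 \right) \le C\sqrt\e.
\]
On the other hand, for every $c \in \R$ and $l = 1,2$, the divergence theorem, \eqref{divS}, and \eqref{good} yield
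\[
\left| \int_{\{x_1 = c\}} \chi S_{1l} \, dx_2 \right| \le \int_B |\div(\chi S)| \le C + C\|\f_\e(\m)\|_2 \le CL.
\]
As $S_*$ is bounded in $B$, it follows that
\[
\left| \int_{Z \times \R} \chi (S - S_*)_{1l} \, dx \right| \le CL|Z| \le C\sqrt\e \, L^5 \to 0.
\]
The rest of $K$ lies in $G$, so \eqref{onG} gives $\int \chi (S - S_*)_{1l} \to 0$. For the second row of $S$, exchange the two axes.
\end{proof}

\section{The motion law} \label{sec:law}

Let $[s,t] \subset [0,T] \setminus \Sigma$ and $\Gamma_n = a_n([s,t])$. Let $\zeta \in C_0^\infty(\Omega)$ be affine near each $\Gamma_n$, so that $X = \nabla^\perp\zeta$ equals a constant $X_n$ there. By \eqref{vorticity},
\[
\int_\Omega \zeta \left( \omega(\m_\e(t)) - \omega(\m_\e(s)) \right) = \int_s^t \int_\Omega \left( \nabla X : S + \alpha_\e X \cdot P \right).
\]
The limit of the first term is given by Lemma \ref{stress}, dominated convergence, and \eqref{force}. In the second term, replace $X$ by $\sum_n \nabla(\chi_n X_n \cdot x)$. The two fields agree near the sets $\Gamma_n$, and the energy is bounded elsewhere, so the error is $O(\alpha_\e \sqrt L)$. The term becomes $-\pi\alpha_\e L \sum_n X_n \cdot \int_s^t v_n^\e$. Thus
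\begin{equation} \label{balance}
\lim_{\e \to 0} \int_\Omega \zeta \left( \omega(\m_\e(t)) - \omega(\m_\e(s)) \right) = -\sum_{n=1}^N X_n \cdot \int_s^t \left( \pi\alpha_0 \dot a_n + \dd{W}{a_n}(a,d) \right).
\end{equation}

By Lemma \ref{static}(3), we may assume that $\omega(\m_\e(s))$ converges for all rational $s \in [0,T] \setminus \Sigma$. Let $t \in [0,T] \setminus \Sigma$, and let $\zeta$ be affine near each $a_n(t)$. Using \eqref{balance} with a nearby rational time, we see that $\int \zeta \omega(\m_\e(t))$ converges. Such $\zeta$ are uniformly dense in $C_0(\Omega)$, so all the subsequential limits given by Lemma \ref{static}(3) coincide. This proves \eqref{limit_omega}, with uniform bounds for $q_n(t)$ and for the number of atoms of $\lambda(t)$.

Call the limit $\mu(t)$. In \eqref{balance}, take first $\zeta = 0$ near all $\Gamma_n$, and then $\zeta = \chi_n$. This gives
\begin{equation} \label{frozen}
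\mu(t) = \mu(s) \text{ in } \Omega \setminus \bigcup_{n} \Gamma_n, \qquad \mu(t)(\Gamma_n) = \mu(s)(\Gamma_n).
\end{equation}
So bubbles do not move. A vortex might still shed or collect one, and the two remaining lemmas allow for this.

\begin{lemma} \label{law}
Equation \eqref{ODE} holds for almost every $t \in (0,T)$.
\end{lemma}

\begin{proof}
By \eqref{frozen}, every atom of $\lambda(t)$ is also present at some rational time. Hence the pair $(q,\lambda)$ takes only countably many values. Each of its level sets has at most countably many isolated points. So for almost every $t$, the curve $a$ is differentiable at $t$ and there are times $s \to t$, $s \ne t$, with $q(s) = q(t)$ and $\lambda(s) = \lambda(t)$. For such $s$, apply \eqref{balance} to $\zeta = \chi_n x_1$ and $\zeta = \chi_n x_2$. We find
\[
(4\pi q_n(t) i + \pi\alpha_0)(a_n(t) - a_n(s)) = -\int_s^t \dd{W}{a_n}(a,d).
\]
Divide by $t-s$ and let $s \to t$.
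\end{proof}

\begin{lemma} \label{jumps}
The functions $q$ and $\lambda$ are piecewise constant with finitely many jumps.
\end{lemma}

\begin{proof}
Let $\lambda_n$ be the restriction of $\lambda$ to $B_{2r}(a_n^0)$. By \eqref{frozen}, the rest of $\lambda$ is locally constant away from $\Sigma$.

\emph{Step 1. If $a_n$ is constant or injective on an open interval $I \subset (0,T) \setminus \Sigma$, then $(q_n,\lambda_n)$ is locally constant in $I$ except at finitely many times.} By \eqref{frozen}, this pair has the same value at $s$ and $t$ whenever $a_n([s,t])$ contains no atom of $\lambda(s)$ or $\lambda(t)$. This settles the constant case.

In the injective case, call $\tau \in I$ exceptional if $a_n(\tau)$ is an atom of $\lambda(t)$ for some $t \in I$. By \eqref{frozen}, it is then an atom of $\lambda(t)$ for all $t \in I$ on one side of $\tau$. As the number of atoms is bounded, there are finitely many exceptional times. Between them the pair is constant.

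\emph{Step 2. For each $t_0 \in [0,T)$, every $a_n$ is constant or injective on some interval $(t_0,t_0+h)$.} Shift time so that $t_0 = 0$. Call $n$ good if the claim holds for $a_n$, and bad otherwise. Suppose that there is a bad index. Write \eqref{ODE} as
\[
\dot a_n = -c_n(t) F_n(a), \qquad c_n = (\pi\alpha_0 + 4\pi i q_n)^{-1}, \qquad F_n = \dd{W}{a_n}.
\]
Then $|c_n| \le C$ and $\operatorname{Re} c_n \ge 1/C$. For good $n$, Step 1 shows that $c_n$ is constant for small $t > 0$. Using these constants, let $b$ solve $\dot b_n = -c_n F_n(b)$ for good $n$ and $\dot b_n = 0$ for bad $n$, with $b(0) = a(0)$. Then $b$ and $F_n(b)$ are analytic near $0$. For small $t>0$, Gronwall's inequality gives
\[
|a(t) - b(t)| \le C \sum_{n \text{ bad}} \int_0^t |F_n(b)|.
\]

If $F_n(b) \equiv 0$ for all bad $n$, then $a = b$ and the bad $a_n$ are constant, a contradiction. Otherwise choose a bad $n$ for which $F_n(b)$ vanishes to the lowest order $k \ge 0$ at $0$. Then $a - b = O(t^{k+1})$, and so $F_n(a(t)) = w t^k + O(t^{k+1})$ with $w \ne 0$. Hence
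\[
w \cdot \dot a_n = -(\operatorname{Re} c_n) |w|^2 t^k + O(t^{k+1}) < 0
\]
for almost all small $t > 0$. So $a_n$ is injective there, again a contradiction.

The same argument applies to the left of each $t_0 \in (0,T]$. The lemma now follows from Step 1 and the compactness of $[0,T]$.
\end{proof}

By these lemmas, $a$ is Lipschitz and solves \eqref{ODE} classically except at finitely many times. Finally, \eqref{balance} and the mass bound show that $\mu$ is weakly* continuous on $[0,T] \setminus \Sigma$. On an interval in this set where $q$ is constant, $\lambda$ is therefore continuous as well as piecewise constant, hence constant. This completes the proof of Theorem \ref{main}.

\section{Comments on bubbles away from the vortices} \label{sec:comments}

The following example, which is not used above, shows that dissipation alone does not remove $\lambda$. Take $N = 0$ and the Dirichlet data $g = e^{ix_1}$. By comparison of energies, minimizers of $E_\e$ converge strongly in $H^1$ to $(e^{ix_1},0)$, so their vorticity tends to $0$. Given $y \in \Omega$, choose points $y_\e \to y$ at which their gradients do not vanish.

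For fixed $\e$, the construction of Brezis-Coron \cite{BC} inserts a bubble of degree $\pm1$ in a small disk $B_\rho(y_\e)$. It raises $\frac12\int|\nabla\m|^2$ by at most $4\pi - c_\e\rho^2$, with $c_\e > 0$, and it changes the map by $O(\rho^3)$ in $L^1$. Taking $\rho$ small enough and smoothing, we get initial data with
\[
E_\e(\m_\e^0) < \min E_\e + 4\pi \quad \text{and} \quad \lambda(0) = \pm 4\pi\delta_y
\]
along a sequence. Under Dirichlet conditions there are no half-spheres, and each singularity releases an energy of at least $4\pi$. So no singularity occurs, and \eqref{frozen} gives $\lambda(t) = \lambda(0)$ for all $t$.

Any proof that $\lambda$ vanishes must therefore use the hypothesis $\lambda(0) = 0$, and the argument in \cite{KMMS} does not use it. We expect that this hypothesis is not sufficient either, because it cannot detect a bubble that starts at distance $o(1)$ from a vortex and is then left behind. We have not proved that such solutions exist.

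\end{document}
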